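\documentclass[11pt]{article}
\usepackage[hscale=0.8,vscale=0.8]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\R{\mathbb{R}}
\def\u{{\bf u}}
\def\x{{\bf x}}
\def\e{{\bf e}}
\def\bt{{\bf t}}
\def\bn{\boldsymbol{\nu}}
\def\eps{\varepsilon}
\def\Lip{{\rm Lip}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]

\begin{document}

\title{Persistence of the grid orientation effect under mesh refinement for the five-point upstream scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the five-point finite volume scheme with upstream weighting for unstable flow in a homogeneous isotropic porous medium. Its results have long been observed to depend on the orientation of the grid. We prove that this dependence can survive in the limit of zero mesh size. Two planar Riemann problems with fixed coefficients and fixed data are considered. The first is a displacement with adverse mobility ratio, discretized on square cells. The second is a heavy fluid at rest above a light one, discretized on flat cells. In both cases the scheme converges to the planar solution when the grid is aligned with the front. When the grid is rotated by a suitable angle, fingers one cell wide emerge from the unperturbed data. They fill a zone that grows linearly in time, at a rate independent of the mesh size, and every weak limit differs from the planar solution throughout this zone. The coefficient functions may be smooth, but they are required to be constant on suitable intervals.
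\end{abstract}

\section{Introduction}
In this paper we analyze the behavior under mesh refinement of the standard discretization of flow in reservoirs and aquifers. The pressure is computed with two-point fluxes on a rectangular grid, while the mobility and the transported quantity are taken from the upstream cell \cite{AS}. When a more mobile fluid displaces a less mobile one, the computed front changes if the grid is rotated, even in a homogeneous isotropic medium. This is the \emph{grid orientation effect}, reported by Todd, O'Dell and Hirasaki in 1972 \cite{TOH}. It affects predictions of breakthrough times and recovery. The basic mathematical question is whether it disappears when the mesh size tends to zero and the data are kept fixed.

The available evidence suggests that it does not. The modified equation analysis of Shubin and Bell \cite{SB} traces the effect to the anisotropy of the numerical diffusion, see also \cite{KMG}. Brand, Heinemann and Aziz \cite{BHA} attribute it to the interaction of this anisotropy with the physical instability of the front. They conclude, from a linear stability analysis and computations, that refinement does not remove it in general. Many remedies have been designed, including nine-point and other enlarged stencils \cite{YM,EGM,LFPTB}, multidimensional upwinding \cite{KMG,HM}, and artificial viscosity \cite{Wang}.

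The rigorous theory covers other situations. Convergence is known when the pressure equation does not involve the saturation \cite{EG}, and when capillarity or dispersion provides compactness \cite{EHM,DEPT}. A failure of the upstream scheme at a change of rock type is reported, on the basis of one-dimensional computations, in \cite{MJ}. We are not aware of a proof that the limit can depend on the orientation of an orthogonal grid in a homogeneous isotropic medium. Linear instability is not enough for this purpose. One has to show that a particular discrete solution leaves the planar one, and then follow it in the nonlinear regime over an unbounded number of cells.

The continuous theory does not decide the question either. For an unstable flat interface, the incompressible porous media equation has infinitely many weak solutions \cite{Sz}. A relaxed model is derived in \cite{Otto}, and upper bounds on the mixing zone are proved in \cite{MO}. These results do not identify the solution selected by a given scheme. The work closest to ours is that of Petrova, Tikhomirov and Efendiev \cite{PTE}. They introduce a model of gravitational fingering with two communicating tubes, motivated by the upwind scheme, and construct a pair of traveling waves for it. Convergence of other solutions to these waves is observed there numerically.

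Here we prove that the grid orientation effect can persist in the limit, both for viscous and for gravitational instability. For a displacement with a large but finite mobility ratio on square cells, a rotation of the grid by $\arctan(1/2)$ moves the leading edge of the limit at least 30 percent ahead of the planar shock (Theorem~\ref{thm:V}). For a heavy fluid above a light one on flat cells, a small rotation replaces the state of rest by a linearly growing mixing zone (Theorem~\ref{thm:G}). No perturbation is added to the data. On the rotated grid the scheme reduces exactly to a staggered, fully discrete relative of the two-tubes model of \cite{PTE}, and refinement becomes a long-time limit. The main step is to show that the two tubes never mix completely. We do this by bounding the fluid exchanged at the fronts, using a maximum principle for the fluxes in the first problem and moving barriers in the second.

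The results concern planar fronts and special classes of coefficient functions, specified below. We do not treat radial flow or the usual power law relative permeabilities.

Section 2 introduces the two model problems. Section 3 describes the scheme, its solvability, and its convergence on the aligned grid. The viscous problem on the rotated grid is analyzed in Section 4 and the gravity problem in Section 5. Section 6 contains conclusions.

\section{Darcy-transport model problem}
We consider incompressible flow in $\R^2$ with unit porosity. Let $\bn$ be a unit vector, let $\bt$ be its clockwise rotation by a right angle, and let $\xi=\bn\cdot\x$. The transported quantity $s\in[0,1]$, the velocity $\u$, and the pressure $p$ satisfy
\begin{equation}\label{model}
\partial_t s+\nabla\cdot(f(s)\u)=0,\qquad \nabla\cdot\u=0,\qquad \u=-\lambda(s)\big(\nabla p+\rho(s)\bn\big).
\end{equation}
The flux function $f$, the mobility $\lambda$, and the density $\rho$ are nondecreasing and Lipschitz. Initially $s$ is constant on each side of the line $\xi=0$. We prescribe the mean normal velocity $U$ and the mean tangential pressure gradient $-G$. We write $y^\pm=\max(\pm y,0)$.

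In the \emph{viscous problem} $\rho=0$. For some $2/5<s_a<s_b<1$ we assume
\begin{equation}\label{hypV}
\begin{aligned}
&\lambda=1 \text{ on } [0,s_a],\qquad \lambda=M \text{ on } [s_b,1],\qquad M\ge 100/\delta,\quad \delta:=s_a-2/5,\\
&f=0 \text{ on } [0,s_b],\qquad f(1)=1,\qquad f(s)\le s .
\end{aligned}
\end{equation}
The data are
\begin{equation}\label{dataV}
s(\x,0)={\bf 1}_{\{\xi<0\}},\qquad U=1,\qquad G=1/(M+1).
\end{equation}
Since the graph of $f$ lies below its chord, the planar entropy solution is the shock
$$
s^*={\bf 1}_{\{\xi<t\}},\qquad \u^*=\bn+G\lambda(s^*)\bt,
$$
with mobility ratio $M$. Flux functions of this kind describe dissolution fronts in local equilibrium, cf.\ \cite{Chadam}: the reagent passes through the rock only after the soluble mineral has been consumed, and the permeability has increased by then. They do not arise from monotone two-phase relative permeabilities, since $(1-f)\lambda$ is not monotone. The value of $G$ is essential for our proof. It allows grid rows of mobilities $M$ and $1$ to carry the prescribed flux without exchanging fluid.

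In the \emph{gravity problem}, \eqref{model} is the incompressible porous media equation with a saturating density law, and gravity points along $-\bn$:
\begin{equation}\label{hypG}
f(s)=s,\qquad \lambda=1,\qquad \rho=0 \text{ on } [0,2/5],\qquad \rho(1-s)=1-\rho(s).
\end{equation}
The data are
\begin{equation}\label{dataG}
s(\x,0)={\bf 1}_{\{\xi>0\}},\qquad U=G=0,
\end{equation}
and the planar solution is the state of rest $s^*={\bf 1}_{\{\xi>0\}}$, $\u^*=0$. For this problem we set $M=1$.

\section{Fully discrete formulation}
Let $\e_1,\e_2$ be positively oriented orthonormal axes, let $0<\eps\le1$, and let $h_1=h$, $h_2=h/\eps$. The cells are
$$
K_{ij}=\{(i-1)h_1<\x\cdot\e_1<ih_1,\ \ jh_2<\x\cdot\e_2<(j+1)h_2\}.
$$
The cells with a given $j$ form a \emph{row}. We take $\eps=1$ in the viscous problem and a small fixed $\eps$ in the gravity problem. We compare two orientations, which differ by a rotation through the angle $\arctan(\eps/2)$:
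$$
\text{aligned grid: } \bn=\e_1,\qquad\qquad \text{rotated grid: } \bn=\frac{2\e_1+\eps\e_2}{\sqrt{4+\eps^2}}.
$$

Let $\x_K$ be the center of $K$ and $\xi_K=\bn\cdot\x_K$. Given the values $s^k_K$ at time $k\Delta t$, the flux from $K$ to a cell $L$ that shares a face with it is
\begin{equation}\label{flux}
F_{KL}=\frac{|K|\,\lambda_{KL}}{|\x_L-\x_K|^2}\Big[p_K-p_L-\frac{\rho(s_K^k)+\rho(s_L^k)}{2}(\xi_L-\xi_K)\Big].
\end{equation}
Here $\lambda_{KL}=\lambda(s^k_K)$ if the bracket is positive, and $\lambda_{KL}=\lambda(s^k_L)$ otherwise. The scheme, implicit in the pressure and explicit in $s$, reads
\begin{equation}\label{scheme}
\sum_L F_{KL}=0,\qquad s_K^{k+1}=s_K^k-\frac{\Delta t}{|K|}\sum_L\big(F_{KL}^+f(s_K^k)-F_{KL}^-f(s_L^k)\big).
\end{equation}
To impose $U$ and $G$, choose any grid translation of the form $\ell\bt$ with $\ell>0$. We require that the pressure decrease by $G\ell$ under this translation, that the fluxes be bounded, and that the total flux through one period of a cross-section be $U\ell$. We will see that the choice of $\ell$ is immaterial.

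The values $s_K^0$ are those of the initial data at the cell centers. In the gravity problem cell averages are also allowed. We denote by $s_h(\x,t)$ the piecewise constant function with values $s^k_K$. The ratio $\Delta t/h$ is fixed as $h\to0$ and satisfies
\begin{equation}\label{cfl}
7\,\Lip(f)\,\Delta t\le h.
\end{equation}

\subsection{Existence and uniqueness of the solution}
\begin{lemma}\label{l:unique}
If $s^k$ is invariant under the translation $\ell\bt$, then there is at most one set of fluxes satisfying the above conditions.
\end{lemma}
\begin{proof}
We use a standard Saint-Venant type argument on the cylinder $\R^2/(\ell\bt\,\mathbb Z)$. Let $q$ be the difference of two pressures. The flux \eqref{flux} is an increasing piecewise linear function of $p_K-p_L$. Hence the difference of the fluxes is $T_{KL}(q_K-q_L)$, where $T_{KL}=T_{LK}$ lies between two positive constants. Let $e(R)$ be the sum of $T_{KL}(q_K-q_L)^2$ over the faces between cells with $|\xi_K|,|\xi_L|\le R$. Summation by parts expresses $e(R)$ by terms on the two end sections. The difference of the fluxes sums to zero on each of them, so a constant may be subtracted from $q$ on each. This gives $e(R)\le C\,(e(R+R_0)-e(R-R_0))$, with $C$ and $R_0$ independent of $R$. Thus $e$ either vanishes or grows exponentially. Since the fluxes are bounded, $e(R)=O(R)$, and so $e=0$.
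\end{proof}

On the rotated grid we construct the solution by a reduction to one index. Give $K_{ij}$ the label $n=2i+j$, which has the parity of the row. Its center lies at
\begin{equation}\label{xin}
\xi=(n-\tfrac12)d,\qquad d=h/\sqrt{4+\eps^2}.
\end{equation}
Cells with equal labels differ by multiples of $h_1\e_1-2h_2\e_2$, which is parallel to $\bt$. The cell $n$ has neighbors $n\pm2$ in its own row and $n\pm1$ in the adjacent rows. Suppose that $s^k$ depends only on $n$, as is the case for $k=0$, and write $\lambda_n=\lambda(s^k_n)$, $\rho_n=\rho(s_n^k)$. We look for a pressure $A(P_n-gi)$, where
\begin{align*}
&A=\sqrt5\,h/(M+1),\quad g=1,\quad Q=M+1 &&\text{in the viscous problem},\\
&A=d,\quad g=0,\quad Q=0 &&\text{in the gravity problem}.
\end{align*}
Let $\pi_n=P_n-P_{n+1}$. The fluxes from $n$ to $n+1$ and from $n$ to $n+2$ are $Aa_n/\eps$ and $Ab_n/\eps$, with
\begin{equation}\label{ab}
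a_n=\eps^2\alpha_n\big[\pi_n-\tfrac12(\rho_n+\rho_{n+1})\big],\qquad b_n=\beta_n\big[g+\pi_n+\pi_{n+1}-\rho_n-\rho_{n+2}\big],
\end{equation}
where $\alpha_n,\beta_n\in[1,M]$ are the upstream mobilities. One period of the \emph{cut} between the labels $\le n$ and the labels $>n$ consists of three faces. Therefore the pressure equation and the side conditions hold if $\pi$ is bounded and
\begin{equation}\label{cut}
b_{n-1}+a_n+b_n=Q,\qquad n\in\mathbb Z.
\end{equation}

\begin{lemma}\label{l:exist}
The system \eqref{ab}--\eqref{cut} has a unique bounded solution $\pi$.
\end{lemma}
\begin{proof}
The difference quotients of $a_n$ and $b_n$ with respect to their brackets lie in $[\eps^2,\eps^2M]$ and $[1,M]$, respectively. Hence the map $\pi_n\mapsto\pi_n-(b_{n-1}+a_n+b_n-Q)/(3M)$ is a contraction in $\ell^\infty$ with constant $1-\eps^2/(3M)$.
\end{proof}

It follows that $s^{k+1}$ again depends only on $n$. It is obtained by upstream transport with the fluxes $a_n,b_n$, unit cell volumes, and the time step $\tau=A\Delta t/h^2$. This reduced problem does not depend on $h$, and
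\begin{equation}\label{scale}
\tau d=\Delta t/Q\quad\text{(viscous problem)},\qquad \tau d=\Delta t/(4+\eps^2)\quad\text{(gravity problem)}.
\end{equation}
Refinement of the mesh thus corresponds to $k\to\infty$. We denote by
$$
J_n=(-1)^na_n
$$
the flux from the even cell to the odd cell of the pair $(n,n+1)$.

\subsection{Convergence on the aligned grid}
\begin{lemma}\label{l:aligned}
On the aligned grid, $s_h\to s^*$ in $L^1_{\rm loc}$ as $h\to0$ for both problems.
\end{lemma}
\begin{proof}
If $s^k$ depends only on $i$, take the pressure $P_i-G\,\bt\cdot\x_K$, with $P_i-P_{i+1}$ chosen so that every face normal to $\e_1$ carries the flux $Uh_2$. The fluxes in the direction $\e_2$ are constant along each column and connect equal states, so they cancel. By Lemma~\ref{l:unique}, the scheme is
$$
s_i^{k+1}=s_i^k-\frac{U\Delta t}{h}\big(f(s_i^k)-f(s_{i-1}^k)\big).
$$
For $U=0$ we get $s_h=s^*$. For $U=1$ this is a monotone, conservative and consistent scheme for $\partial_ts+\partial_\xi f(s)=0$. Such schemes converge in $L^1_{\rm loc}$ to the entropy solution \cite{CM}.
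\end{proof}

\section{Analysis of the viscous problem}
We now work on the rotated grid under the assumptions \eqref{hypV}--\eqref{dataV}, which imply $M>166$. Let $N=M-1$.

\subsection{Flux estimates}
In this subsection the time step is fixed. Define
$$
z_n=(-1)^n\pi_n,\qquad
(V_n,E_n)=\begin{cases}(b_n-1,\ \beta_n-1), & n \text{ odd},\\ (M-b_n,\ M-\beta_n), & n\text{ even}.\end{cases}
$$
Then $E_n\in[0,N]$, and \eqref{ab}--\eqref{cut} become
\begin{equation}\label{ladder}
J_n=\alpha_nz_n=V_n-V_{n-1},\qquad z_{n+1}-z_n=(V_n-E_n)/\beta_n .
\end{equation}
Here $\alpha_n$ is the mobility of the even cell of the pair $(n,n+1)$ if $z_n>0$, and of the odd cell if $z_n<0$.

\begin{lemma}\label{l:max}
For every state, $0\le V_n\le N$. Consequently $1\le b_n\le M$, $\beta_n=\lambda_n$, and $|J_n|\le N$.
\end{lemma}
\begin{proof}
Suppose that $V_n=N+\eta$ with $\eta>0$. Then $z_{n+1}\ge z_n+\eta/M$, so $z_{n+1}>0$ or $z_n<0$. In the first case $V_{n+1}>V_n$, and by induction $z$ increases by at least $\eta/M$ at each later index. In the second case $V_{n-1}>V_n$, and $z_l\to-\infty$ as $l\to-\infty$ in the same way. Both contradict the boundedness of $z$. The case $V_n<0$ is symmetric.
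\end{proof}

The next three lemmas describe the flow at the tip of a finger in the even rows, alongside the finger, and at its base.

\begin{lemma}\label{l:tip}
Let $m$ be even, and let $\lambda_m=M$, $\lambda_{m+1}=1$, and $\lambda_n=1$ for $n\ge m+3$. Then, whatever the value of $\lambda_{m+2}$,
$$
V_{m+1}\le \tfrac27N+z_{m+1}^-,\qquad J_m\le\tfrac25\,b_m .
$$
\end{lemma}
\begin{proof}
Put $v=V_{m+1}$ and $\zeta=z_{m+1}$, so that $z_{m+2}=\zeta+v$. If $z_{m+2}<0$, then $v<\zeta^-$. Otherwise $V_{m+2}\ge v+z_{m+2}=2v+\zeta$, and
$$
z_{m+3}=z_{m+2}+1-b_{m+2}/\lambda_{m+2}\ge z_{m+2}+V_{m+2}-N\ge 3v+2\zeta-N.
$$
For $n\ge m+3$ we have $\alpha_n=\beta_n=1$, and \eqref{ladder} has the particular solution $V_n=N/2+(-1)^nN/10$, $z_n=(-1)^nN/5$. The deviation of $V$ from it is bounded and satisfies $\tilde V_{n+1}-3\tilde V_n+\tilde V_{n-1}=0$ for $n\ge m+3$. Hence $\tilde V_{m+3}=\mu\tilde V_{m+2}$ with $\mu=(3-\sqrt5)/2$, that is,
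$$
z_{m+3}+N/5=-(1-\mu)(V_{m+2}-3N/5).
$$
Inserting the two lower bounds gives $(5-2\mu)v+(3-\mu)\zeta\le(7-3\mu)N/5$. The first claim follows, since $(7-3\mu)/5\le\frac27(5-2\mu)$ and $3-\mu\le5-2\mu$.

If $J_m>0$, then $z_{m+1}\ge z_m>0$, so $J_m\le V_m\le V_{m+1}\le\frac27N$ and $b_m=M-V_m\ge\frac57N$. This proves the second claim.
\end{proof}

\begin{lemma}\label{l:side}
In addition to the assumptions of Lemma~\ref{l:tip}, let $l=m+1-2q$ with an integer $q\ge1$. For $l-1\le n\le m$, let $\lambda_n=M$ if $n$ is even and $\lambda_n=1$ if $n$ is odd. Then the inflow $I_l=J_{l-1}^++J_l^+$ into the cell $l$ from the even rows satisfies
$$
I_l\le\tfrac25M^{-q}\min(b_{l-1},b_{l+1}).
$$
\end{lemma}
\begin{proof}
We have $E_n=0$ for $l-1\le n\le m$, so $z_{l-1}\le z_l\le\dots\le z_{m+1}$. If $z_l\le0$, then $I_l=0$. Otherwise $V_{l-1}\le\dots\le V_m$, which gives $b_{l\pm1}\ge b_m$. For odd $n$ with $l\le n\le m-1$ we have $V_n=V_{n-1}+J_n\ge I_n$, because $V_{n-1}\ge J_{n-1}^+$. Therefore
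$$
I_{n+2}\ge J_{n+1}=Mz_{n+1}=M(z_n+V_n)\ge MI_n .
$$
It follows that $M^qI_l\le J_m\le\frac25b_m$.
\end{proof}

\begin{lemma}\label{l:base}
Let $r$ be odd, $\lambda_{r-2}=\lambda_{r-1}=M$, and $\lambda_r=1$.
\begin{itemize}
\item[(i)] If $\lambda_{r+1}=M$, then $b_{r-2}\le8$.
\item[(ii)] If the assumptions of Lemma~\ref{l:tip} hold with $m=r-1$, then $b_{r-2}+J_{r-1}^+\le\frac27N+7$.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{ladder} and Lemma~\ref{l:max}, $z_{r-2}=J_{r-2}/M\ge-1$ and $z_r\ge z_{r-1}\ge z_{r-2}-N/M\ge-2$. If $J_{r-1}$ or $J_r$ is negative, it leaves the cell $r$, which has unit mobility. Thus $J_{r-1},J_r\ge-2$, and
$$
b_{r-2}+J_{r-1}^+=1+V_r+J_{r-1}^--J_r\le V_r+5 .
$$
In case (i), $z_{r+1}\le N/M\le1$, so $V_r=z_{r+1}-z_r\le3$. In case (ii), $V_r\le\frac27N+2$ by Lemma~\ref{l:tip}.
\end{proof}

\subsection{Propagation of the fronts}
By Lemma~\ref{l:max}, the outflow of a cell is at most $3M$, and \eqref{cfl} gives $3M\tau\Lip(f)\le1$. Hence the transport step is monotone for frozen fluxes, and $0\le s_n^k\le1$.

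We call the cell $n$ \emph{active} at step $k$ if $s_n^k\ge s_b$. An active cell remains active, since it loses at most $3M\tau f(s_n^k)\le s_n^k-s_b$ in one step. An inactive cell loses nothing. Therefore, up to and including the step at which it becomes active, its value is the sum of what it has received from active neighbors. Finally, $s^k=1$ far to the left and $s^k=0$ far to the right, so conservation gives
\begin{equation}\label{mass}
\sum_{n\ge1}s_n^k=Qk\tau+\sum_{n\le0}(1-s_n^k)\ge Qk\tau .
\end{equation}
Let $\sigma=2/5+3/M$. Then $\sigma<s_a$ and $\sigma<0.42$.

\begin{lemma}\label{l:struct}
For every $k\ge0$ there are an even $m_k\ge0$ and an odd $r_k\ge1$ such that, at step $k$,
\begin{itemize}
\item[(a)] the active cells are exactly the even $n\le m_k$ and the odd $n\le r_k-2$;
\item[(b)] $s_n^k=0$ for $n\ge m_k+3$, and $s_n^k\le\sigma$ for odd $n\ge r_k+2$;
\item[(c)] either $r_k\le m_k-1$, or $(m_k,r_k)=(0,1)$ and $s_1^k\le s_a$;
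\item[(d)] $r_k\le1+Qk\tau/5$.
\end{itemize}
\end{lemma}
\begin{proof}
The statement holds for $k=0$ with $(m_0,r_0)=(0,1)$. Assume it for all steps $j\le k$. At each of these steps Lemma~\ref{l:tip} applies with $m=m_j$. Moreover, the cells $n\ge m_j+3$ have no active neighbor, so
\begin{equation}\label{zero}
s_n^{j+1}=0\quad\text{for } n\ge m_j+3 .
\end{equation}

\emph{Step 1: inflow from the even rows.} Let $l\ge r_k$ be odd. We bound what the cell $l$ receives from $l\pm1$ during the steps $j\le k$ with $s_l^j\le s_a$. It receives nothing while $m_j<l-1$.

While $m_j=l-1$, it receives $\tau J_{l-1}^+f(s^j_{l-1})\le\frac25\tau b_{l-1}f(s^j_{l-1})$ per step, by Lemma~\ref{l:tip}. The amount $\tau b_{l-1}f(s^j_{l-1})$ enters the inactive cell $l+1$, whose value cannot exceed $1$. So these steps contribute at most $2/5$.

While $m_j=l+2q-1$ with $q\ge1$, Lemma~\ref{l:side} bounds the amount received per step by
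$$
\tfrac25M^{-q}\,\tau\big(b_{l-1}f(s^j_{l-1})+b_{l+1}f(s^j_{l+1})\big).
$$
For $n=l\pm1$ the cell $n+1$ is inactive at all steps up to $k$. Hence the flux of $s$ across the cut between $n$ and $n+1$ is $b_{n-1}f(s_{n-1})+a_n^+f(s_n)+b_nf(s_n)\ge b_nf(s_n)$. The total amount that has crossed this cut by the end of step $j$ is $\sum_{i>n}s_i^{j+1}\le m_j+2-n$, by \eqref{zero}. For the two values of $n$ these bounds add up to $4q+2$. Thus all steps with $m_j\ge l+1$ contribute at most
$$
\frac25\sum_{q\ge1}(4q+2)M^{-q}\le\frac3M ,
$$
and the total inflow from the even rows is at most $\sigma$.

An odd cell $l\ge r_k+2$ has had no other source, since $l-2$ is inactive. Hence $s_l^{k+1}\le\sigma$. Together with \eqref{zero}, this shows that only the cells $m_k+2$ and $r_k$ can become active. So (a) and (b) hold at step $k+1$.

\emph{Step 2: the initial phase.} Let $j\le k$ and $m_j=0$. By Lemma~\ref{l:base}(ii), $s_1^{j+1}\le B(j+1)\tau$ with $B=\frac27N+7$. By \eqref{mass} and \eqref{zero}, $Q(j+1)\tau\le s_1^{j+1}+1$. Therefore
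\begin{equation}\label{init}
s_1^{j+1}\le\frac{B}{Q-B}=\frac25+\frac{63}{5M-40}\le\frac25+\frac{14}{M}<s_a .
\end{equation}
In particular, if $m_k=0$, then $r_{k+1}=1$, and (c) and (d) hold at step $k+1$.

\emph{Step 3: the base.} Let $m_k\ge2$ and $r=r_k$. If the cell $r$ does not become active, (c) and (d) persist. Suppose that it does, and let $k_0$ be the first step with $r_{k_0}=r$. The cell $r$ receives nothing from $r-2$ before step $k_0$. Afterwards, as long as its value is at most $s_a$, it receives at most $8\tau$ per step from $r-2$, by Lemma~\ref{l:base}(i). The only exception is the initial phase for $r=1$, which is covered by \eqref{init}. With Step 1 we obtain, for $k_0\le j\le k$,
$$
s_r^{j+1}\le\frac25+\frac{17}{M}+8(j+1-k_0)\tau\qquad\text{whenever } s_r^j\le s_a .
$$
Since $17/M\le0.17\,\delta$, the value $s_a$ cannot be exceeded within a time $\delta/10$ after step $k_0$. Hence $(k+1-k_0)\tau>\delta/10>10/Q$. By (d) at step $k_0$,
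$$
r_{k+1}=r+2\le1+Q(k+1)\tau/5,
$$
which is (d). Finally, \eqref{mass} and \eqref{zero} give $m_{k+1}\ge Q(k+1)\tau-2\ge5r_{k+1}-7\ge r_{k+1}+1$, which is (c).
\end{proof}

It remains to locate the tip. Half of the cells $r_k+2,\dots,m_k+2$ are odd, so \eqref{mass} and (b) imply
$$
Qk\tau\le r_k+1+\tfrac12(1+0.42)(m_k+1-r_k)=0.29\,r_k+0.71\,m_k+1.71 .
$$
Using (d), we find $m_k\ge1.3\,Qk\tau-3$. By \eqref{xin} and \eqref{scale}, the label $n=Qk\tau$ corresponds to $\xi=t+O(h)$. Since the even rows and the odd rows each occupy half of the area, we arrive at the following result.

\begin{theorem}\label{thm:V}
Assume \eqref{hypV}, \eqref{dataV} and \eqref{cfl}, and let the cells be squares. On the aligned grid, $s_h$ converges in $L^1_{\rm loc}$ to the shock $s^*={\bf 1}_{\{\xi<t\}}$. On the grid rotated by $\arctan(1/2)$, consider the wedge
$$
\mathcal W=\{(\x,t):\ t/5<\xi<13t/10\}.
$$
On every compact subset of $\mathcal W$ and for all small $h$,
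$$
s_h\ge s_b\ \text{ in the even rows},\qquad s_h\le 2/5+3/M<s_a\ \text{ in the odd rows}.
$$
Consequently no subsequence of $s_h$ converges in $L^1_{\rm loc}(\mathcal W)$, and every weak-$*$ limit $\bar s$ satisfies $1/5\le\bar s\le3/4$ almost everywhere in $\mathcal W$. In particular $\bar s\ne s^*$ almost everywhere in $\mathcal W$.
\end{theorem}

\section{Analysis of the gravity problem}
We now assume \eqref{hypG}--\eqref{dataG} and work on the rotated grid. Here $\tau\le1$ by \eqref{cfl}. The initial values are $s_n^0=0$ for $n\le-1$, $s_n^0=1$ for $n\ge2$, and $(s_0^0,s_1^0)=(0,1)$ for point values or $(1/4,3/4)$ for cell averages. The scheme is invariant under $\x\mapsto-\x$, $s\mapsto1-s$. By uniqueness,
\begin{equation}\label{sym}
s^k_{1-n}=1-s^k_n .
\end{equation}
Define $\kappa>0$ by $2\cosh\kappa=2+\eps^2$, and let $\gamma=\sqrt\kappa$, so that $\gamma\le\sqrt\eps$. Throughout this section $C$ denotes an absolute constant, and $\eps$ is smaller than an absolute constant.

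\subsection{Representation of the fluxes}
Let $w_n=(-1)^nb_n$. This is the upward flux in the even rows and the downward flux in the odd rows. Eliminating $\pi$ from \eqref{ab}--\eqref{cut} gives $J_n=w_{n-1}-w_n$ and
\begin{equation}\label{weq}
w_n-\eps^{-2}(w_{n-1}-2w_n+w_{n+1})=\tfrac12(-1)^{n+1}(\rho_n-2\rho_{n+1}+\rho_{n+2}).
\end{equation}
This equation has a unique bounded solution. For $X>0$ and $x\ge0$ let
$$
\omega(x,X)=\begin{cases}1-e^{-\kappa X}\cosh\kappa x,& x\le X,\\ e^{-\kappa x}\sinh\kappa X,& x\ge X.\end{cases}
$$
This function is $C^1$ in $x$. Denoting the $x$-derivative by a prime, direct computation shows that
\begin{equation}\label{om}
\begin{aligned}
&0<\omega<1,\qquad 0\le-\omega'\le\kappa\omega,\qquad \omega(X,X)=\tfrac12(1-e^{-2\kappa X}),\\
&-\omega'(x,X)\le\kappa e^{-\kappa|x-X|}\,\omega(X,X).
\end{aligned}
\end{equation}

\begin{lemma}\label{l:sharp}
For an integer $l\ge0$, let $\chi^l_n=1$ for odd $n\ge1-2l$ and for even $n\ge2l+2$, and let $\chi_n^l=0$ otherwise. The bounded solution of \eqref{weq} with $\rho_n=\chi_n^l$ is $w_n=\omega(|n+\frac12|,X_l)$, where $X_l=2l+\frac12$.
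\end{lemma}
\begin{proof}
The right side of \eqref{weq} equals $1$, $1/2$, or $0$ according as $|n+\frac12|$ is less than, equal to, or greater than $X_l$. Let $\Theta(x)=\frac12e^{-\kappa x}$ for $x\ge0$ and $\Theta(x)=1-\Theta(-x)$ for $x<0$. Applied to $\Theta(n)$, the operator on the left of \eqref{weq} gives $1$, $1/2$, or $0$ according as $n<0$, $n=0$, or $n>0$. It remains to note that $\omega(|x|,X)=\Theta(x-X)-\Theta(x+X)$.
\end{proof}

We next describe a set of states that will be shown to be invariant. Let $\psi=0.398$ and
$$
\varphi(\eta)=0.505\,\kappa\min(e^{\kappa\eta},e^{-\gamma\eta}),\qquad \Phi(\eta)=\int_\eta^\infty\varphi,\qquad \Psi=1-e^{-\Phi}.
$$
Then $\Psi$ is decreasing, and $\Psi(-\infty)=1-e^{-0.505(1+\gamma)}\le0.397$. The function $\log|\Psi'|$ is Lipschitz with constant $2\gamma$. We say that a state with values in $[0,1]$ satisfying \eqref{sym} is \emph{controlled} by the numbers $Y,Z$ if
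\begin{align}
&0\le Y\le Z\le Y+100/\gamma,\label{B0}\\
&\max(s_n,2/5)\ \text{ is nondecreasing along the even } n\ge0,\label{B1}\\
&1-e^{-\gamma(n-Z)}\le s_n\le\psi+e^{-\gamma(Y-n)}\quad\text{for even } n\ge0,\label{B2}\\
&1-s_1\le\psi,\qquad 1-s_n\le\Psi(n-Z)\quad\text{for odd } n\ge3.\label{B3}
\end{align}
Both initial states are controlled by $Y=Z=0$.

\begin{lemma}\label{l:flux}
For a controlled state, $w_{-1}=w_0$ and $w_n=w(n+\frac12)$ for $n\ge0$, where
$$
w(x)=\sum_{l\ge0}\theta_l\,\omega(x,X_l)
$$
is a convex combination in which $\theta_l>0$ implies $Y-7/\gamma\le X_l\le Z+1/\gamma$. Moreover,
\begin{align}
&0<w<1,\qquad 0\le-w'\le\kappa w,\label{F1}\\
&-w'(x)\le(1+C\gamma)\,\kappa e^{\kappa(x-Z)}w(Z),\label{F2}\\
&w(Z)\le e^{-11\gamma/2}\,w(Y)\quad\text{if } Z-Y\ge99/\gamma.\label{F3}
\end{align}
\end{lemma}
\begin{proof}
By \eqref{B3} and \eqref{sym}, $\rho_n=1$ for odd $n\ge1$ and $\rho_0=0$. By \eqref{B1} and \eqref{B2}, the numbers $\theta_l=\rho_{2l+2}-\rho_{2l}$ are nonnegative and sum to one. Hence $\rho_n=\sum_l\theta_l\chi_n^l$ for $n\ge1$, and by symmetry for all $n$. The representation now follows from Lemma~\ref{l:sharp}. If $\theta_l>0$, then $s_{2l+2}>2/5$ and $s_{2l}<3/5$. Then \eqref{B2} gives $e^{-\gamma(Y-2l-2)}>0.002$ and $e^{-\gamma(2l-Z)}>0.4$, which imply the bounds on $X_l$.

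The bounds \eqref{F1} follow from \eqref{om}. So does \eqref{F2}, because $\kappa|X_l-Z|\le C\gamma$ and $\omega(X_l,X_l)\le e^{\kappa|X_l-Z|}\omega(Z,X_l)$.

For \eqref{F3}, let $D=Z-Y$, $x\in[Z-D/2,Z]$, and $X=X_l$ with $\theta_l>0$. Then $x\ge D/2$, $X\le x+D$, and $\kappa D\le1$. If $x\ge X$, then $-\omega'=\kappa\omega$. If $x<X$, then
$$
\frac{-\omega'}{\kappa\omega}=\frac{\sinh\kappa x}{\sinh\kappa x+e^{\kappa X}-e^{\kappa x}}\ge\frac19,
$$
since $\sinh\kappa x\ge\frac14\kappa De^{\kappa x}$ and $e^{\kappa X}-e^{\kappa x}\le2\kappa De^{\kappa x}$. Thus $w(Z)\le e^{-\kappa D/18}w(Z-D/2)\le e^{-11\gamma/2}w(Y)$.
\end{proof}

\subsection{Barrier estimates}
For a controlled state, Lemma~\ref{l:flux} shows that $J_0=0$ and $J_n\ge0$ for $n\ge1$. Denoting the values at the next time step by $\tilde s$, the scheme is therefore
\begin{align}
\tilde s_n&=(1-\tau w_{n-2})s_n+\tau w_{n-2}s_{n-2}, && n\ge2\text{ even},\label{even}\\
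\tilde s_n&=(1-\tau w_{n-2})s_n+\tau w_ns_{n+2}+\tau J_{n-1}s_{n-1}+\tau J_ns_{n+1}, && n\ge1\text{ odd}.\label{odd}
\end{align}
Both are convex combinations, since $J_{n-1}+J_n=w_{n-2}-w_n$.

\begin{lemma}\label{l:barrier}
If $s$ is controlled by $Y,Z$, then $\tilde s$ is controlled by
\begin{equation}\label{YZ}
\tilde Y=Y+2\tau(1-2\gamma)w(Y),\qquad \tilde Z=Z+2\tau(1+2\gamma)w(Z).
\end{equation}
\end{lemma}
\begin{proof}
\emph{Proof of \eqref{B0}.} Let $D=Z-Y$. By \eqref{F1}, $\tilde D\ge D-2\tau(w(Y)-w(Z))\ge(1-2\kappa)D\ge0$. If $D\le99/\gamma$, then $\tilde D\le D+3\le100/\gamma$. Otherwise \eqref{F3} gives $\tilde D\le D$, because $(1+2\gamma)e^{-11\gamma/2}\le1-2\gamma$.

\emph{Proof of \eqref{B3}.} For $n=1$, we have $J_1\le(e^\kappa-1)w_1$, so \eqref{odd} gives
$$
1-\tilde s_1\le\psi-\tau w_1\big(\psi-\Psi(-\infty)\big)+\tau J_1\le\psi .
$$
Now let $n\ge3$ be odd and $\eta=n-Z$. By \eqref{B2}, $1-s_{n\pm1}\le y:=\min(1,e^{-\gamma(\eta-1)})$. Hence
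\begin{equation}\label{step}
1-\tilde s_n\le\Psi(\eta)-\tau w_n\big(\Psi(\eta)-\Psi(\eta+2)\big)+\tau S,\qquad S=(w_{n-2}-w_n)\big(y-\Psi(\eta)\big).
\end{equation}
We claim that
\begin{equation}\label{source}
S\le(1+C\gamma)\,\kappa\min(e^{\kappa\eta},e^{-\gamma\eta})\,e^{-\Phi(\eta)}\big(w(Z)+w_n\big).
\end{equation}
If $\eta\le0$, then $y-\Psi(\eta)=e^{-\Phi(\eta)}$. Also $w_{n-2}-w_n\le(1+C\gamma)\,2\kappa e^{\kappa\eta}w(Z)$ by \eqref{F2}, and $w(Z)\le e^\kappa w_n$ by \eqref{F1}. If $\eta>0$, then $y\le e^{\gamma}e^{-\gamma\eta}$ and $e^{-\Phi(\eta)}\ge e^{-\gamma}$. Also $w_{n-2}-w_n\le(e^{2\kappa}-1)w_n$ and $w_n\le w(Z)$ by \eqref{F1}. In both cases \eqref{source} follows.

Since $|\Psi'|=\varphi e^{-\Phi}$, the right side of \eqref{source} equals $(1+C\gamma)\frac{2}{1.01}|\Psi'(\eta)|(w(Z)+w_n)$. For small $\gamma$ we conclude that
$$
S\le2e^{-6\gamma}|\Psi'(\eta)|\big(w(Z)+w_n\big).
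$$
On the other hand, $|\Psi'|\ge e^{-6\gamma}|\Psi'(\eta)|$ on $[\eta-3,\eta+2]$, and $2\tau w(Z)\le\tilde Z-Z\le3$. Therefore \eqref{step} yields
$$
1-\tilde s_n\le\Psi(\eta)+2\tau w(Z)e^{-6\gamma}|\Psi'(\eta)|\le\Psi(n-\tilde Z).
$$
In particular $\tilde s_0=1-\tilde s_1\le\psi$.

\emph{Proof of \eqref{B1}.} Let $n\ge2$ be even. By \eqref{even}, $\tilde s_n$ lies between $s_{n-2}$ and $s_n$. Hence
$$
\max(s_{n-2},2/5)\le\max(\tilde s_n,2/5)\le\max(s_n,2/5).
$$
Together with $\tilde s_0\le2/5$, this gives \eqref{B1}.

\emph{Proof of \eqref{B2}.} Both bounds hold for $n=0$, so let $n\ge2$. The lower bound is trivial for $n\le\tilde Z$. For $n>\tilde Z$ we have $w_{n-2}\le e^{2\kappa}w(Z)$ by \eqref{F1}, and \eqref{even} gives
$$
1-\tilde s_n\le e^{-\gamma(n-Z)}\big[1+\tau w_{n-2}(e^{2\gamma}-1)\big]\le e^{-\gamma(n-\tilde Z)},
$$
because $e^{2\kappa}(e^{2\gamma}-1)\le2\gamma(1+2\gamma)$. The upper bound is trivial for $n\ge\tilde Y$. For $n<\tilde Y\le Y+2$ we have $w_{n-2}\ge e^{-\kappa}w(Y)$, and
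$$
\tilde s_n\le\psi+e^{-\gamma(Y-n)}\big[1-\tau w_{n-2}(1-e^{-2\gamma})\big]\le\psi+e^{-\gamma(\tilde Y-n)},
$$
because $e^{-\kappa}(1-e^{-2\gamma})\ge2\gamma(1-2\gamma)$.
\end{proof}

By induction, $s^k$ is controlled by numbers $Y_k,Z_k$ that evolve according to \eqref{YZ}. The points $X_l$ with $\theta_l>0$ lie within $107/\gamma$ of both $Y_k$ and $Z_k$. So by \eqref{om}, each of $w(Y_k)$ and $w(Z_k)$ differs from
$$
\tfrac12\sum_l\theta_l\big(1-e^{-2\kappa X_l}\big)
$$
by a factor between $1-C\gamma$ and $1+C\gamma$. Since $X_l\ge1/2$, this sum is bounded below uniformly in $k$, and thus $Y_k\to\infty$. Since $X_l\ge Y_k-7/\gamma$, the sum then tends to $1/2$. Hence, for large $k$,
$$
(1-C\gamma)\,k\tau\le Y_k\le Z_k\le(1+C\gamma)\,k\tau .
$$
For $1\le n\le Y_k-7/\gamma$, the bounds \eqref{B2} and \eqref{B3} give $s_n^k\le2/5$ if $n$ is even and $s_n^k\ge3/5$ if $n$ is odd. For $n\ge Z_k+2$ they give $1-s_n^k\le e^{-\gamma(n-Z_k)}$. Combining this with \eqref{sym}, \eqref{xin} and \eqref{scale} proves the following theorem.

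\begin{theorem}\label{thm:G}
There are absolute constants $\eps_0>0$ and $C$ with the following property. Assume \eqref{hypG}, \eqref{dataG} and \eqref{cfl}, fix $0<\eps\le\eps_0$, and let $c_\pm=\frac14\pm C\sqrt\eps$, which are positive. On the aligned grid, $s_h$ equals the state of rest $s^*$ for all $h$. On the grid rotated by $\arctan(\eps/2)$, $s_h\to s^*$ locally uniformly in $\{t>0,\ |\xi|>c_+t\}$. On every compact subset of $\{|\xi|<c_-t\}$ and for all small $h$,
$$
s_h\le2/5\ \text{ in the even rows},\qquad s_h\ge3/5\ \text{ in the odd rows}.
$$
Consequently every weak-$*$ limit $\bar s$ satisfies $3/10\le\bar s\le7/10$ almost everywhere in $\{|\xi|<c_-t\}$. The result holds whether the initial values are point values or cell averages.
\end{theorem}

\section{Conclusions}
We have shown that mesh refinement does not, in general, remove the grid orientation effect of the five-point upstream scheme. For fixed planar data in a homogeneous isotropic medium, one orientation gives the planar solution, while another gives a mixing zone of macroscopic width. The staircase representation of the front is enough to start the fingers. They survive because the scheme does not mix rows between which there is no flux.

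The two theorems have different restrictions. The viscous result holds on square cells with explicit constants, but it needs a flux function of dissolution type and one particular tangential pressure gradient. The gravity result holds for linear transport and involves no such tuning, but it needs flat cells, and the value of $\eps_0$ given by the proof is very small. Both use coefficients that are constant on the range of values taken inside the fingers. It remains open whether the same conclusion holds for strictly monotone coefficients, and whether the parallel and diagonal grids have different limits in the radial and five-spot problems.

\begin{thebibliography}{99}
\bibitem{AS} K. Aziz and A. Settari. \emph{Petroleum Reservoir Simulation}. Applied Science Publishers, London, 1979.
\bibitem{BHA} C. W. Brand, J. E. Heinemann, and K. Aziz. The grid orientation effect in reservoir simulation. SPE paper 21228, 1991.
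\bibitem{Chadam} J. Chadam, D. Hoff, E. Merino, P. Ortoleva, and A. Sen. Reactive infiltration instabilities. \emph{IMA J. Appl. Math.}, 36:207--221, 1986.
\bibitem{CM} M. G. Crandall and A. Majda. Monotone difference approximations for scalar conservation laws. \emph{Math. Comp.}, 34:1--21, 1980.
\bibitem{DEPT} J. Droniou, R. Eymard, A. Prignet, and K. S. Talbot. Unified convergence analysis of numerical schemes for a miscible displacement problem. \emph{Found. Comput. Math.}, 19:333--374, 2019.
\bibitem{EG} R. Eymard and T. Gallou\"et. Convergence d'un sch\'ema de type \'el\'ements finis--volumes finis pour un syst\`eme form\'e d'une \'equation elliptique et d'une \'equation hyperbolique. \emph{RAIRO Mod\'el. Math. Anal. Num\'er.}, 27:843--861, 1993.
\bibitem{EGM} R. Eymard, C. Guichard, and R. Masson. Grid orientation effect in coupled finite volume schemes. \emph{IMA J. Numer. Anal.}, 33:582--608, 2013.
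\bibitem{EHM} R. Eymard, R. Herbin, and A. Michel. Mathematical study of a petroleum-engineering scheme. \emph{M2AN Math. Model. Numer. Anal.}, 37:937--972, 2003.
\bibitem{HM} F. P. Hamon and B. T. Mallison. Fully implicit multidimensional hybrid upwind scheme for coupled flow and transport. arXiv:1811.04830.
\bibitem{KMG} J. Kozdon, B. Mallison, and M. Gerritsen. Robust multi-D transport schemes with reduced grid orientation effects. \emph{Transp. Porous Media}, 78:47--75, 2009.
\bibitem{LFPTB} K. Laurent, \'E. Flauraud, C. Preux, Q. H. Tran, and C. Berthon. Design of coupled finite volume schemes minimizing the grid orientation effect in reservoir simulation. \emph{J. Comput. Phys.}, 425:109923, 2021.
\bibitem{MO} G. Menon and F. Otto. Dynamic scaling in miscible viscous fingering. \emph{Comm. Math. Phys.}, 257:303--317, 2005.
\bibitem{MJ} S. Mishra and J. Jaffr\'e. On the upstream mobility scheme for two-phase flow in porous media. \emph{Comput. Geosci.}, 14:105--124, 2010.
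\bibitem{Otto} F. Otto. Evolution of microstructure in unstable porous media flow: a relaxational approach. \emph{Comm. Pure Appl. Math.}, 52:873--915, 1999.
\bibitem{PTE} Yu. Petrova, S. Tikhomirov, and Ya. Efendiev. Propagating terrace in a two-tubes model of gravitational fingering. arXiv:2401.05981.
\bibitem{SB} G. R. Shubin and J. B. Bell. An analysis of the grid orientation effect in numerical simulation of miscible displacement. \emph{Comput. Methods Appl. Mech. Engrg.}, 47:47--71, 1984.
\bibitem{Sz} L. Sz\'ekelyhidi, Jr. Relaxation of the incompressible porous media equation. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.}, 45:491--509, 2012.
\bibitem{TOH} M. R. Todd, P. M. O'Dell, and G. J. Hirasaki. Methods for increased accuracy in numerical reservoir simulators. \emph{Soc. Pet. Eng. J.}, 12:515--530, 1972.
\bibitem{Wang} X.-H. Wang, M.-C. Yue, Z.-F. Liu, W.-D. Cao, Y. Wang, J. Hu, C.-H. Xiao, and Y.-Y. Li. Numerical strategy on the grid orientation effect in the simulation for two-phase flow in porous media by using the adaptive artificial viscosity method. arXiv:2308.06906.
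\bibitem{YM} J. L. Yanosik and T. A. McCracken. A nine-point, finite-difference reservoir simulator for realistic prediction of adverse mobility ratio displacements. \emph{Soc. Pet. Eng. J.}, 19:253--262, 1979.
\end{thebibliography}

\end{document}
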